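# A short analysis of voting for unique games on complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a constraint satisfaction instance in which all but an $\varepsilon$-fraction of the constraints can be satisfied, a *robust* algorithm violates only a fraction that vanishes with $\varepsilon$, in time independent of $\varepsilon$. Méot, de Mesmay, Mühlenthaler and Newman showed that for Min-Unique-Games$(q)$ on complete graphs, a pivot step followed by one plurality vote violates at most an $(\varepsilon+c_\varepsilon\varepsilon^2)$-fraction, where $c_\varepsilon\to16$, in time $O(qn^3)$. We give a shorter proof for the same algorithm, with $c_\varepsilon\to 8$. Their coalition and charging argument is replaced by one observation: the vote count predicts the cost of any assignment, up to the square of its distance from the pivot assignment. The proof also lowers the constant of their randomized algorithm from $32$ to $16$. For a variant that tries applying only the most decisive corrections, the observation is the entire analysis, and the loss is $\varepsilon+4\varepsilon^2$ for every $\varepsilon$.

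## 1 Introduction

An instance of a constraint satisfaction problem (CSP) is *$(1-\varepsilon)$-satisfiable* if some assignment violates at most an $\varepsilon$-fraction of its constraints. Following Zwick [Zwi98], an algorithm is *robust* if its running time is independent of $\varepsilon$ and its *loss*, the fraction of constraints it violates on such instances, tends to $0$ with $\varepsilon$. Méot, de Mesmay, Mühlenthaler and Newman [MMMN21] call an algorithm *super robust* if its loss is $\varepsilon+O(\varepsilon^2)$. Their main theorem is that a simple voting procedure is super robust for unique games on complete graphs. This note gives a simpler proof of that theorem.

Throughout, $G=(V,E)$ is the complete graph with $n\ge3$ vertices and $m=\binom n2$ edges. The label set is $[q]=\{0,\dots,q-1\}$, with $q\le \mathrm{poly}(n)$. Each ordered pair $(u,v)$ of distinct vertices carries a permutation $\pi_{uv}$ of $[q]$, and $\pi_{vu}=\pi_{uv}^{-1}$. An assignment $z\in[q]^V$ *satisfies* the edge $uv$ if $\pi_{uv}(z_u)=z_v$. We write $\mathrm{cost}(z)$ for the number of edges it violates, and $\mathrm{OPT}$ for the minimum cost.

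**Problem 1** (Min-Unique-Games$(q)$-Full). Given the permutations $\pi_{uv}$, find an assignment of minimum cost.

**Problem 2** (Min-Lin-Eq$(q)$-Full). Solve Problem 1 when each permutation is a shift, $\pi_{uv}(a)=a-c_{uv} \bmod q$.

**Our results.** We prove that the Voting Algorithm of [MMMN21], unchanged, has loss $\varepsilon+c_\varepsilon\varepsilon^2$ with $c_\varepsilon\to8$ (Theorem 3.1). This implies their main theorem, for both problems.

The original proof compares the output directly with an optimal assignment. At each vertex where the two disagree, it sorts the voters into four types, examines the winning coalition, and offsets positive against negative charges on the edges. We instead compare both assignments with the pivot assignment. The error in each comparison is at most a squared Hamming distance, as one sees by looking at a single edge (Lemma 3.2). One sum of degrees then bounds the two distances (Lemma 3.3).

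The same argument handles a random pivot (Section 3.2). For a small variation of the algorithm, Lemma 3.3 is not needed at all (Section 3.3). All proofs are self-contained. We do not revisit the everywhere-dense extension, the approximation scheme or the hardness results of [MMMN21].

**Background on Unique-Games.** Khot [Kho02] conjectured that on general graphs it is NP-hard to tell nearly satisfiable unique games from highly unsatisfiable ones. A proof was recently announced [Ope26]; nothing here depends on it. Semidefinite programming achieves loss $O(\sqrt{\varepsilon\log q})$ on general graphs [CMM06], and a loss independent of $q$ on expanders [AKK+08].

**Previous results.** For constant $q$, Karpinski and Schudy [KS09] gave an approximation scheme for dense instances, based on sampling and greedy relabelling. Giotis and Guruswami [GG06] had earlier treated correlation clustering with a fixed number of clusters, which includes the case $q=2$ of our problems. The pivot step is in the spirit of Ailon, Charikar and Newman [ACN08].

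From [MMMN21] we take the algorithm and the use of a pivot meeting few violated edges. We also take the fact that a vertex whose vote goes wrong must meet many violated edges, a form of which appears in [KS09]. Our count differs in that it measures degrees above the *minimum* degree.

Linearizing a dense objective goes back at least to Arora, Karger and Karpinski [AKK99]. Closest to Lemma 3.2 is the recent work of Chae, Fan, Lee and Lee [CFLL26] on complete Boolean CSPs. For Min-2-SAT, they write the cost near a reference assignment as a linear part plus a quadratic part with bounded coefficients. They then approximately minimize it at a fixed Hamming distance, in quasi-polynomial time. Lemma 3.2 is an expansion of this kind. Our point is that here the vote count supplies the linear part, and the quadratic part can simply be discarded. Keeping the best prefix of a list of moves, as in Section 3.3, is familiar from Kernighan and Lin [KL70].

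## 2 The Pivot Step

Given a *pivot* $p\in V$ and a label $\ell\in[q]$, the *pivot assignment* $t$ is defined by $t_p=\ell$ and $t_v=\pi_{pv}(\ell)$ for $v\ne p$. It satisfies every edge at $p$.

For the analysis, assume $\mathrm{OPT}\le\varepsilon m$ and fix an optimal assignment $x$. As in [MMMN21], an edge is *green* if $x$ satisfies it and *red* otherwise. Let $d_v$ be the number of red edges at $v$, so that
$$\sum_{v\in V} d_v=2\,\mathrm{OPT}\le\varepsilon n(n-1). \tag{1}$$
Write $\mathrm{dist}$ for Hamming distance. If $\ell=x_p$, then $t_v\ne x_v$ exactly when $pv$ is red, and so
$$\mathrm{dist}(x,t)=d_p. \tag{2}$$

The algorithms below try every $\ell$, so we may analyze the choice $\ell=x_p$. For Problem 2 they try only $\ell=0$. This is enough, because adding a constant to all labels of $x$ changes the colour of no edge, so we may assume $x_p=0$ for the pivot under consideration.

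## 3 The Voting Algorithm

We first analyze the algorithm of [MMMN21], then its randomized version, and finally the truncated variant.

### 3.1 The Voting Algorithm for Min-Unique-Games$(q)$-Full

> **Voting Algorithm** [MMMN21]
>
> *Input:* An instance of Problem 1 or Problem 2.
>
> For every pivot $p$ and every label $\ell$ (only $\ell=0$ for Problem 2):
>
> 1. Compute the pivot assignment $t$.
> 2. At each vertex $v\ne p$, every $u\notin\{p,v\}$ casts a vote for the label $\pi_{uv}(t_u)$.
> 3. Set $y_p=\ell$. For $v\neq p$, let $y_v$ be a label with the most votes at $v$, breaking ties arbitrarily.
>
> Output the cheapest assignment $y$ found.

In [MMMN21] a vote is also held at $p$, but it is always unanimous for $\ell$.

**Theorem 3.1.** *Let $0\le\varepsilon<\frac12$. On a $(1-\varepsilon)$-satisfiable instance, the Voting Algorithm outputs an assignment of cost at most $(\varepsilon+c_\varepsilon\varepsilon^2)m$, where $c_\varepsilon=8/(1-8\varepsilon)^2$ for $\varepsilon<\frac18$ and $c_\varepsilon=64$ otherwise. In particular, $\lim_{\varepsilon\to0}c_\varepsilon=8$. The running time is $O(qn^3)$ for Problem 1 and $O(n^3)$ for Problem 2.*

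This contains Theorems 3.1 and 3.8 of [MMMN21], where the limit is $16$.

The idea is that, near $t$, each additional vote is worth about one additional satisfied edge. The assignment $y$ collects at least as many votes as $x$, and both are near $t$. So $y$ cannot cost much more than $x$.

Fix $p$ and $\ell$. For an assignment $z$ with $z_p=\ell$, let $W(z)$ be the number of votes in its favour:
$$W(z)=\sum_{v\ne p}\ (\text{number of votes at $v$ for the label } z_v).$$

**Lemma 3.2.** *If $z_p=z'_p=\ell$ and $W(z)\ge W(z')$, then*
$$\mathrm{cost}(z)\le \mathrm{cost}(z')+\mathrm{dist}(z,t)^2+\mathrm{dist}(z',t)^2 .$$

*Proof.* Let $\Phi=\mathrm{cost}+W$. Since $\mathrm{cost}(z)-\mathrm{cost}(z')\le\Phi(z)-\Phi(z')$, it suffices to show that $|\Phi(z)-\Phi(t)|\le k^2$ for any $z$ with $z_p=\ell$, where $k=\mathrm{dist}(z,t)$.

We split $\Phi$ over the edges. An edge $uv$ avoiding $p$ accounts for one constraint and two votes. Let $[a,b]$ be $1$ if $\pi_{uv}(a)=b$ and $0$ otherwise. The contribution of $uv$ to $\Phi(z)-\Phi(t)$ is then
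$$[t_u,z_v]+[z_u,t_v]-[z_u,z_v]-[t_u,t_v].$$
This vanishes if $z_u=t_u$ or $z_v=t_v$, and it always lies in $[-2,2]$. An edge $pv$ carries no vote, and contributes $1$ if $z_v\ne t_v$ and $0$ otherwise. Hence $|\Phi(z)-\Phi(t)|\le 2\binom k2+k=k^2$. $\square$

**Lemma 3.3.** *Let $\varepsilon<\frac18$, let $p$ minimize $d_p$, and let $\ell=x_p$. Then*
$$\mathrm{dist}(x,t)+\mathrm{dist}(y,t)\le \frac{2\varepsilon(n-1)}{1-8\varepsilon}.$$

*Proof.* Let $r=d_p$, which is at most $\varepsilon n$ by (1). Let $F=\{v: t_v=x_v\ne y_v\}$ and $f=|F|$. By (2), $\mathrm{dist}(x,t)=r$ and $\mathrm{dist}(y,t)\le r+f$. So it suffices to bound $2r+f$.

Let $v\in F$. The label $x_v$ did not win, so it received at most half of the $n-2$ votes at $v$. But $u$ votes for $x_v$ whenever $pu$ and $uv$ are both green. Therefore
$$\frac{n-2}{2}\le r+d_v\le\varepsilon m, \tag{3}$$
where the second inequality holds because $pv$ is green, so no red edge is counted twice. The outer terms of (3) give $\varepsilon n\ge\frac{n-2}{n-1}\ge\frac12$, and so
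$$d_v-r\ \ge\ \frac n2-1-2r\ \ge\ \frac n2-2\varepsilon n-2r. \tag{4}$$
The right-hand side is at least $(1-8\varepsilon)n/2$. Every vertex outside $F$ has $d_v\ge r$, so (1) gives
$$\varepsilon n(n-1)\ \ge\ nr+f\,(1-8\varepsilon)\frac n2\ \ge\ (2r+f)(1-8\varepsilon)\frac n2. \qquad\square$$

*Proof of Theorem 3.1.* For $\varepsilon\ge\frac18$ the claimed bound is at least $m$. Otherwise, take $p$ and $\ell$ as in Lemma 3.3. Step 3 maximizes every term of $W$, so $W(y)\ge W(x)$. The two lemmas and the inequality $(n-1)^2\le2m$ give
$$\mathrm{cost}(y)\le \mathrm{OPT}+\left(\frac{2\varepsilon(n-1)}{1-8\varepsilon}\right)^2\le\left(\varepsilon+\frac{8\varepsilon^2}{(1-8\varepsilon)^2}\right)m .$$

The votes at one vertex can be tallied in time $O(n)$ by radix sort, and a cost can be evaluated in time $O(n^2)$. So each pair $(p,\ell)$ takes time $O(n^2)$. $\square$

**Remark.** The explicit estimate in [MMMN21, Lemma 3.2] is $(\varepsilon+c\varepsilon^2+o(1))m$ as $n\to\infty$, with $c=16(1-\varepsilon)/(1-2\varepsilon)^2$. It is nontrivial only for $\varepsilon<\frac16$, and our argument improves on it in that whole range. Indeed, using only the first inequality of (4) in the degree sum gives $\varepsilon n^2\ge nr+f(n/2-1-2r)$, and hence
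$$(1-4r/n)(1-2f/n)\ge1-4\varepsilon-4/n .$$
For $\varepsilon<\frac16$ and $n\ge12$, both factors are positive. The AM–GM inequality then yields $(2r+f)/n\le1-\sqrt{1-4\varepsilon-4/n}$. By Lemma 3.2, one may take $c=32/(1+\sqrt{1-4\varepsilon})^2<13$.

### 3.2 The Randomized Voting Algorithm

The *Randomized Voting Algorithm* of [MMMN21] uses one uniformly random pivot, which saves a factor of $n$ in the running time. Their Theorem 3.7 gives the limiting constant $32$ for it.

**Theorem 3.4.** *Let $0\le\varepsilon<\frac12$. On a $(1-\varepsilon)$-satisfiable instance, with probability at least $\frac12$, the Randomized Voting Algorithm outputs an assignment of cost at most $(\varepsilon+c'_\varepsilon\varepsilon^2)m$. Here $c'_\varepsilon=16/(1-12\varepsilon)^2$ for $\varepsilon<\frac1{12}$, and $c'_\varepsilon=144$ otherwise.*

*Proof.* We may assume $\varepsilon<\frac1{12}$. Order the vertices by nondecreasing red degree. With probability at least $\frac12$, the pivot is among the first $\lceil n/2\rceil$. In that case at least $n/2$ vertices have red degree at least $r=d_p$, and (1) gives $r\le2\varepsilon n$.

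Take $\ell=x_p$ and define $F$ and $f$ as before. The derivation of (4) did not use the choice of $p$, so $d_v-r\ge(1-12\varepsilon)n/2>0$ for all $v\in F$. Summing over the vertices of red degree at least $r$, we get
$$\varepsilon n(n-1)\ge r\,\frac n2+f\,(1-12\varepsilon)\frac n2 .$$
Thus $r+f\le2\varepsilon(n-1)/(1-12\varepsilon)$. Both $x$ and $y$ are within distance $r+f$ of $t$. Lemma 3.2 now gives $\mathrm{cost}(y)\le\mathrm{OPT}+2(r+f)^2\le(\varepsilon+c'_\varepsilon\varepsilon^2)m$. $\square$

### 3.3 A Truncated Voting Algorithm

Lemma 3.3 serves only to keep $y$ close to $t$. An algorithm can enforce this directly by limiting the number of labels it changes.

> **Truncated Voting Algorithm**
>
> For every $p$ and $\ell$, perform Steps 1–3 of the Voting Algorithm, and then:
>
> 4. Define the *margin* of $v\ne p$ as the number of votes at $v$ for $y_v$ minus the number for $t_v$. Sort these vertices by nonincreasing margin.
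> 5. For $k=0,\dots,n-1$, let $y^k$ agree with $y$ on the first $k$ vertices and with $t$ elsewhere.
>
> Output the cheapest assignment $y^k$ found.

**Theorem 3.5.** *For every $\varepsilon\ge 0$, on a $(1-\varepsilon)$-satisfiable instance, the Truncated Voting Algorithm outputs an assignment of cost at most $(\varepsilon+4\varepsilon^2)m$. Its running time is as in Theorem 3.1.*

*Proof.* By (1), some pivot has $r=d_p\le\varepsilon(n-1)$. Take $\ell=x_p$. By (2), $x$ arises from $t$ by relabelling $r$ vertices, and relabelling a vertex raises $W$ by at most its margin. So $W(x)-W(t)$ is at most the sum of the $r$ largest margins, which is $W(y^r)-W(t)$. Both $x$ and $y^r$ are within distance $r$ of $t$, so Lemma 3.2 gives
$$\mathrm{cost}(y^r)\le\mathrm{OPT}+2r^2\le(\varepsilon+4\varepsilon^2)m .$$

Consecutive assignments $y^k$ differ in at most one vertex, so each cost is obtained from the previous one in time $O(n)$. Each pair $(p,\ell)$ therefore still takes time $O(n^2)$. $\square$
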